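\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\B}{\mathrm{B}}
\newcommand{\C}{\mathrm{C}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\uZ}{\underline{\mathbf{Z}}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
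\newcommand{\cO}{\mathcal{O}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\detgr}{\mathrm{det}^{\mathrm{gr}}}
\newcommand{\Dol}{\mathrm{Dol}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\begin{document}
\title{Torsion volume forms and virtual dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Naef and Safronov construct a volume form on a derived mapping stack from a simple structure on the source and a volume form on the target. We extend their theorem to sources with no simple structure, including all quasi-smooth projective derived schemes over any ring and, in characteristic zero, all proper schemes, their de Rham stacks and quotients of smooth projective varieties by Lie algebroids. For a source of dimension $\delta$ it is enough to lift the reduced cotangent class of the target to the step $\delta+2$ of the motivic filtration. No denominators appear, and the bound $\delta+2$ is optimal.
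\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{Simple structures}

Let $X$ and $Y$ be derived prestacks over a commutative ring $k$, and suppose the cotangent complex $\bL_Y$ is perfect. By a volume form on $Y$ one means a trivialization of $\det\bL_Y$. If $X$ satisfies a finiteness condition (Assumption \ref{as:finite}), the cotangent complex of $\Map(X,Y)$ at a map $g$ is the homology $p_\sharp g^*\bL_Y$, where $p\colon X\to\pt$. So a volume form on the mapping stack is a trivialization of a determinant of homology.

Naef and Safronov \cite[Theorem 2.8]{NS} obtain such a trivialization from a volume form on $Y$ and a \emph{simple structure} on $X$. This notion is modeled on \cite{DWW}. It expresses the $K$-theory class of $\cO_X$ as a sum of $k$-points, as a cell decomposition does for a finite complex.

In algebraic geometry this hypothesis is restrictive. No projective scheme of positive dimension over a field has a simple structure (Corollary \ref{cor:sharp}). For de Rham and Dolbeault stacks, simple structures are built in \cite[Section 4]{NS} from auxiliary 1-forms, following \cite{Patel,Groechenig}, and over a field which is not algebraically closed they need not exist (Example \ref{ex:conic}). Our goal is to replace the simple structure by a structure which such sources carry automatically.

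\subsection*{Volume forms on mapping stacks}

We use the motivic filtration $\Fil^\bullet\K$ of Elmanto--Morrow \cite{EM} and Bouis \cite{B1,B2}. A \defterm{structure of weight $n$} on $Y$ is a lift of $[\bL_Y]-\dim Y$ to $\Fil^n\K(Y)$. A structure of weight $2$ is the same as a volume form. A smooth variety admits a structure of weight $3$ exactly when $c_1$ and $c_2$ vanish in its Chow ring.

A \defterm{$\delta$-simple structure} on $X$ is a refinement of $p_\sharp$ to a map which lowers the motivic filtration by at most $\delta$. Every simple structure is a $0$-simple structure.

\begin{theorem}[See Theorem \ref{thm:volume} for a complete statement]
Suppose $X$ has a $\delta$-simple structure and $Y$ has a structure of weight $\delta+2$. Choose a trivialization of the $k$-line $\det(p_\sharp\cO_X)^{\otimes\dim Y}$. Then $\Map(X,Y)$ carries a canonical volume form.
\end{theorem}

The complete statement is a formula for $\det\bL_{\Map(X,Y)}$ in terms of an Euler class of $X$. For $\delta=0$ it covers all the cases of \cite[Theorem 2.8]{NS}.

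\subsection*{Virtual dimension}

The theorem above is a short deduction once the first two steps of the filtration are understood. The main work is to construct $\delta$-simple structures. The number $\delta$ turns out to be the virtual dimension of $X$, which is zero for the Betti, de Rham and Dolbeault stacks.

\begin{theorem}[See Theorems \ref{thm:projective} and \ref{thm:algebroid} and Propositions \ref{prop:proper} and \ref{prop:singulardR}]
The following prestacks have a $\delta$-simple structure. In the first case $k$ is any commutative ring, and in the others it is a field of characteristic zero.
\begin{enumerate}
\item A quasi-smooth projective derived scheme of virtual dimension $\delta$.
\item The quotient of a smooth projective variety $M$ by a Lie algebroid $A$, with $\delta=\dim M-\rk A$.
\item The de Rham stack of any proper scheme, with $\delta=0$.
\item Any proper derived scheme with coherent structure sheaf, with $\delta$ the dimension of its classical truncation.
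\end{enumerate}
In cases (1) and (2) the structure is canonical.
\end{theorem}

For example, let $G$ be a unimodular group and $M$ a smooth projective variety. The derived stacks of flat $G$-connections, of logarithmic $G$-connections and of $G$-Higgs bundles on $M$ acquire volume forms, and neither 1-forms nor rational points on $M$ enter their construction.

For families of curves, the relation between the determinant of cohomology and the second Chern class goes back to Deligne \cite{Deligne}. In higher dimensions there are the intersection bundles of Elkik \cite{Elkik}, the cube structures of Ducrot \cite{Ducrot} and the functorial Riemann--Roch formalism of Eriksson and Freixas i Montplet \cite{EF}. A Riemann--Roch formula with denominators controls only a power of the determinant line, whereas we trivialize the line itself, for perfect complexes over a derived base. For maps of degree zero from an elliptic curve, Costello \cite{Costello} obtains a projective volume form from a trivialization of $\mathrm{ch}_2(Y)$ by perturbative quantization. This is an analytic precursor of the case $\delta=1$.

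The key step is Theorem \ref{thm:pushforward}: the pushforward in $K$-theory along a quasi-smooth projective morphism shifts the motivic filtration by the virtual dimension, integrally and canonically. For the rational $\gamma$-filtration on $\K_0$ this is part of the Riemann--Roch theorem; see \cite{Khan2} for the derived setting. Our proof uses deformation to the normal bundle, as in \cite{BFM}. The idea of defining Gysin maps from blowup excision, without homotopy invariance, is due to Tang \cite{Tang}, and Annala and Shin \cite{AS} apply it to motivic cohomology. We carry out such a construction on the whole filtration and identify the result with the pushforward of perfect complexes.

\subsection*{Sharpness}

The weight $\delta+2$ cannot be lowered for any projective scheme to which the results above apply.

\begin{theorem}[See Theorem \ref{thm:sharp} and Corollary \ref{cor:sharp}]
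Let $X$ be a classical projective scheme of dimension $d$ over a field. In positive characteristic assume it is a local complete intersection of pure dimension. Then $\Map(X,Y)$ has a volume form for every $Y$ with a structure of weight $n$ if, and only if, $n\geq d+2$.
\end{theorem}

The counterexamples $Y$ are smooth quasi-projective varieties. We also show that no weight is sufficient for $X=\B\mu_2$, so sources with finite stabilizers have to be excluded.

In cases (3) and (4) our construction uses resolutions of singularities, and we do not prove that it is independent of them. We also do not compare the canonical volume form on $\Map(M_\dR,Y)$ with those which \cite{NS} attach to 1-forms.

\subsection*{Notation}

\begin{itemize}
\item Schemes are derived, quasi-compact and quasi-separated unless called classical. Fiber products and blowups are derived.
\item A $k$-scheme is projective if it admits a closed immersion into some $\bP^N_k$.
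\item $\K$ is nonconnective $K$-theory and $\K^\cn$ is its connective cover.
\item $\uZ$ is the sheaf of locally constant integer functions. $\Pic$ and $\Pic^\Z$ are the connective spectra of line bundles and graded line bundles.
\item A construction is called canonical if it is well defined up to homotopy.
\end{itemize}

\section{Preliminaries}

This section collects the finiteness condition on the source and the properties of the motivic filtration that we need.

\subsection{Finiteness}

We keep the following hypothesis from \cite[Assumption 1.1]{NS}.

\begin{assumption}\label{as:finite}
The object $\cO_X\in\QCoh(X)$ is compact, and the pullback along $p\colon X\to\pt$ has a left adjoint $p_\sharp$.
\end{assumption}

Let $S$ be affine and $\pi\colon S\times X\to S$ the projection. By \cite[Propositions 1.4 and 1.5]{NS} the two adjoints of $\pi^*$ restrict to functors $\pi_\sharp,\pi_*\colon\Perf(S\times X)\to\Perf(S)$, natural in $S$, with $\pi_\sharp V\cong(\pi_*V^\vee)^\vee$. Moreover, if $Y$ has a perfect cotangent complex, then so does $\Map(X,Y)$, and
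\begin{equation}\label{eq:cotangent}
\bL_{\Map(X,Y)}\cong\pi_\sharp\ev^*\bL_Y.
\end{equation}
We write $\chi(X)=\chi(p_\sharp\cO_X)$.

\subsection{The motivic filtration}

A Zariski sheaf $F$ on schemes is extended to prestacks by $F(Z)=\lim_{S\to Z}F(S)$, where $S$ runs over affine schemes. In particular, this defines $\K(Z)$. The connective $K$-theory of the category $\Perf(Z)$ is denoted by $\K^\pf(Z)$; it maps to $\K(Z)$.

\begin{thm}[Elmanto--Morrow, Bouis]\label{thm:filtration}
There is a Zariski sheaf $\bK=\Fil^\bullet\K$ of commutative algebras in filtered spectra, with $\Fil^n\K=\K$ for $n\leq0$ and $\gr^j\K=\Z(j)[2j]$. On smooth schemes over a field it is the slice filtration. It has the following properties.
\begin{enumerate}
\item On affine schemes the unit and the first Chern class give equivalences $\uZ\cong\tau_{\geq0}\Z(0)$ and $\Pic\cong\tau_{\geq0}(\Z(1)[2])$.
\item The powers of $c_1(\cO(1))$ give an equivalence $\bigoplus_{i=0}^r\gr^{j-i}\K(S)\cong\gr^j\K(\bP^r_S)$.
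\item $\Z(j)$ sends the blowup square of a quasi-smooth closed immersion to a Cartesian square.
\end{enumerate}
\end{thm}
\begin{proof}
For classical schemes, with regular immersions in (3), see \cite[Theorem 1.1]{EM}, \cite[Theorems C and D]{B1} and \cite[Example 2.15, Theorems 4.18 and 4.19]{B2}. The filtration on derived schemes is constructed in \cite[Sections 3 and 4]{B1}. We explain why (1)--(3) persist.

By construction there is a multiplicative map $\Z(j)\to\Z(j)^{\mathrm{TC}}$, compatible with first Chern classes, whose fiber depends only on the classical truncation and is a cdh sheaf. The target is built by limits and extensions from Hodge cohomology $\mathrm{R}\Gamma(-,\wedge^i\bL_{-/\Z})$ and the syntomic complexes $\F_p(j)^{\mathrm{BMS}}$, and it agrees with the latter modulo $p$. These two theories preserve sifted colimits of animated rings, and they satisfy (2) and (3) on smooth $\Z$-schemes \cite[Sections 7.4, 9.1 and 9.4]{BL}.

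Locally, the geometric data in (2) and (3) are obtained from universal ones over $\Z$ and $\Z[t_1,\dots,t_c]$ by base change to an animated algebra. This algebra is a sifted colimit of polynomial algebras. Computing with the standard affine charts, we see that both theories, and hence $\Z(j)^{\mathrm{TC}}$, satisfy (2) and (3) in general. The fiber satisfies (2) by the classical case. It satisfies (3) because the classical truncation of a blowup square is an abstract blowup square. This proves (2) and (3).

For (1), put $\Lambda_0=\uZ$ and $\Lambda_1=\Pic$, and let $C(R)$ be the cofiber of $\Lambda_j(R)\to\Z(j)(R)[2j]$. We need $\pi_nC(R)=0$ for $n\geq0$. This holds for $\pi_0R$, and it holds rationally for $R$ by \cite[Corollary 2.3]{B2}. The maps from $\Lambda_j/p$ and from $\Z(j)[2j]/p$ to $\F_p(j)^{\mathrm{BMS}}[2j]$ have fibers which depend only on $\pi_0R$; for the first one see \cite[Sections 7.5 and 8.4]{BL}. So the fiber $C'$ of $C(R)\to C(\pi_0R)$ is a rational spectrum. For $n\geq0$ the group $\pi_nC(R)\cong\pi_nC'$ is therefore a $\Q$-vector space with zero rationalization.
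\end{proof}

\begin{prop}\label{prop:det}
On affine schemes there is a natural equivalence $\Pic^\Z\cong\tau_{\geq0}(\K/\Fil^2\K)$ which identifies the graded determinant $\detgr\colon\K^\cn\to\Pic^\Z$ with the projection.
\end{prop}
\begin{proof}
Put $Q=\tau_{\geq0}(\K/\Fil^2\K)$. Theorem \ref{thm:filtration}(1) gives a fiber sequence $\Pic\to Q\to\uZ$. The second map is surjective on $\pi_0$, since $\K^\cn\to\uZ$ is a map of sheaves of rings and so is the rank. The functors $\K^\cn$, $\Pic$, $\uZ$ and $\Pic^\Z$ are left Kan extended from smooth $\Z$-algebras \cite[Appendix A]{EHKSY}. Hence so is $Q$, and it suffices to work with smooth $\Z$-algebras.

There $Q$ is a 1-truncated Zariski sheaf of connective spectra, and $\detgr$ exhibits $\Pic^\Z$ as the sheafification of $\tau_{\leq1}\K^\cn$. So the projection factors uniquely through a map $\Pic^\Z\to Q$. It is an isomorphism on the sheaf $\pi_0$. On $\pi_1$ it is an endomorphism $t\mapsto t^a$ of $\Gm$. The spectrum $\Fil^2\K(\Q)$ is 2-connective \cite{Levine}, so this endomorphism is bijective on $\Q^\times$. Thus $a=\pm1$.
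\end{proof}

From now on we identify $\tau_{\geq0}\gr^1\K$ with $\Pic$ through the determinant. Note that a class of rank zero lifts uniquely to $\Fil^1\K$, and that its lifts to $\Fil^2\K$ are the trivializations of its determinant.

\subsection{Filtered modules}

For a scheme $P$ let $\Mod(P)$ be the $\infty$-category of $\bK$-modules in presheaves of filtered spectra on $P$-schemes. We use the following notation.
\begin{itemize}
\item $E\langle m\rangle$ is the shift with $E\langle m\rangle^n=E^{n-m}$. So $\bK\langle m\rangle$ is free on a generator in filtration $m$.
\item $|E|=\operatorname{colim}_{n\to-\infty}E^n$ is the underlying $\K$-module.
\item For $f\colon P'\to P$ and $E\in\Mod(P')$, the direct image is $(f_+E)(T)=E(P'\times_PT)$.
\item For a prestack $Z$ over $P$ we put $\bK_Z(T)=\bK(Z\times_PT)$. For $Z'\to Z$ we put $\bK_{Z,Z'}=\fib(\bK_Z\to\bK_{Z'})$.
\end{itemize}
A \defterm{lift} of a $\K$-linear map $\phi\colon|E|\to|E'|$ is a map $E\to E'$ together with a homotopy from its underlying map to $\phi$. Lifts can be composed, restricted to $P$-schemes and pushed forward by $f_+$.

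\begin{lm}\label{lm:rigid}
Suppose $E$ is a finite sum of modules $\bK\langle m_i\rangle$ with all $m_i\leq m$. Then every $\K$-linear map $|E|\to\K$ has a contractible space of lifts $E\to\bK\langle m\rangle$.
\end{lm}
\begin{proof}
The spectrum of maps $\bK\langle m_i\rangle\to\bK\langle m\rangle$ is $\Fil^{m_i-m}\K(P)=\K(P)$.
\end{proof}

\begin{prop}\label{prop:pbf}
The sheaf $\bK$ sends blowup squares of quasi-smooth closed immersions to Cartesian squares. If $N$ is a vector bundle of rank $r+1$ on $P$, the powers of $x=1-[\cO(-1)]\in\Fil^1\K(\bP(N))$ give an equivalence
\[\bigoplus_{i=0}^r\bK\langle i\rangle\cong\bK_{\bP(N)}.\]
\end{prop}
\begin{proof}
In filtration degrees $n\leq0$ these are the corresponding statements for $K$-theory \cite{Khan1}. By induction on $n$ it remains to check them on graded pieces. For blowups this is Theorem \ref{thm:filtration}(3). The second claim is local on $P$, so we may assume $N$ is trivial and $r\geq1$. Then $x$ comes from $\bP^r_\Z$, where its class in $\pi_0\gr^1\K\cong\Z$ is a generator by Proposition \ref{prop:det}. Now apply Theorem \ref{thm:filtration}(2).
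\end{proof}

Let $N$ be a vector bundle of rank $c$ on a scheme $X$. Let $\overline N=\bP(N\oplus\cO)$ be its projective completion, $z\colon X\to\overline N$ the zero section and
\[\Th(N)=\bK_{\overline N,\bP(N)}\in\Mod(X).\]
Since $z$ is disjoint from $\bP(N)$, the pushforward gives a $\K$-linear map $z_*\colon\K\to|\Th(N)|$.

\begin{lm}\label{lm:thom}
The space of lifts $t_N\colon\bK\langle c\rangle\to\Th(N)$ of $z_*$ is contractible, and $t_N$ is an equivalence.
\end{lm}
\begin{proof}
By Proposition \ref{prop:pbf}, the coefficient of $x^c$ defines an equivalence $\Th(N)\cong\bK\langle c\rangle$. So Lemma \ref{lm:rigid} gives the first claim. The map $t_N$ is multiplication by the coefficient of $x^c$ in $[z_*\cO_X]$. Where $N$ is trivial we have $[z_*\cO_X]=x^c$, so $t_N$ is locally an equivalence.
\end{proof}

Let $A$ be a vector bundle of rank $r$ on $X$. Restricting $t_{A^\vee}$ to the zero section and using the Koszul resolution, we get a canonical lift
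\begin{equation}\label{eq:euler}
\widetilde\lambda(A)\in\Omega^\infty\Fil^r\K(X)\qquad\text{of}\qquad\lambda_{-1}(A)=\sum_i(-1)^i[\wedge^iA].
\end{equation}

\section{Determinant lines and volume forms}

Here we define the structures on the target and on the source, and compute the determinant line of the mapping stack. Throughout, $Y$ is a prestack with a perfect cotangent complex of constant rank $\dim Y$.

\subsection{Weights}

\begin{defn}
A \defterm{structure of weight $n$} on $Y$ is a lift of $[\bL_Y]-\dim Y\in\Omega^\infty\K(Y)$ to $\Omega^\infty\Fil^n\K(Y)$. Its \defterm{leading class} $c(Y)$ is the image of the lift in $\Omega^\infty\gr^n\K(Y)$.
\end{defn}

Refinements of a structure of weight $n$ to one of weight $n+1$ are the same as trivializations of $c(Y)$.

\begin{example}
For $n\leq1$ there is a unique structure of weight $n$. For $n=1$ its leading class is $\det\bL_Y$, by Proposition \ref{prop:det}. So a structure of weight $2$ is a volume form.
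\end{example}

\begin{example}
Let $Y$ be a smooth quasi-projective variety over a field. The induced filtration on $\K_0(Y)$ is by codimension of support \cite{Levine}. So a structure of weight $n$ exists exactly when $[\Omega^1_Y]-\dim Y$ is a combination of classes supported in codimension at least $n$. For $n=3$ this means $c_1(Y)=c_2(Y)=0$ in the Chow ring \cite[Example 15.3.6]{Fulton}.
\end{example}

\subsection{Simple structures of dimension $\delta$}

\begin{defn}
Let $X$ satisfy Assumption \ref{as:finite} and let $\delta\in\Z$. A \defterm{$\delta$-simple structure} on $X$ is a map $e\colon\bK_X\to\bK\langle\delta\rangle$ in $\Mod(\Spec k)$ together with a homotopy, natural in the affine scheme $S$, between $\pi_\sharp\colon\K^\pf(S\times X)\to\K(S)$ and the composite
\[\K^\pf(S\times X)\longrightarrow\K(S\times X)\xrightarrow{|e|}\K(S).\]
Its \defterm{Euler class} is the induced natural map of spectra
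\[e(X)\colon\gr^{\delta+1}\K(S\times X)\longrightarrow\gr^1\K(S).\]
\end{defn}

So $e$ sends $\Fil^n\K(S\times X)$ to $\Fil^{n-\delta}\K(S)$. A $\delta$-simple structure induces a $\delta'$-simple structure for each $\delta'\geq\delta$. For $c\in\Omega^\infty\gr^{\delta+1}\K(S\times X)$ we write $\langle c,e(X)\rangle\in\Pic(S)$ for its image under the Euler class.

\begin{prop}\label{prop:simple}
A simple structure in the sense of \cite[Definition 1.9]{NS} determines a $0$-simple structure. Its Euler class is the pairing with the Euler class in $\C_\bullet(X(k);\Z)$ defined there.
\end{prop}
\begin{proof}
Pullback to a point of $X(k)$ is a map $\bK_X\to\bK$, and the spectrum of such maps is a module over $\Fil^0\K(k)=\K(k)$. So this spectrum receives a map from $\C_\bullet(X(k);\K^\cn(k))$. A simple structure provides a point $e_\K(X)$ of the latter, and we let $e$ be its image. Then $|e|$ is the coassembly map followed by the pairing with $e_\K(X)$, which is identified with $\pi_\sharp$ in \cite[Theorem 1.12]{NS}. The last claim holds because $\K^\cn(k)$ acts on the graded pieces through the rank.
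\end{proof}

\subsection{Volume forms}

\begin{thm}\label{thm:volume}
Suppose $X$ has a $\delta$-simple structure and $Y$ has a structure of weight $\delta+1$. Then $\dim\Map(X,Y)=\chi(X)\dim Y$, and there is a canonical isomorphism
\begin{equation}\label{eq:formula}
\det\bL_{\Map(X,Y)}\cong\langle\ev^*c(Y),e(X)\rangle\otimes\det(p_\sharp\cO_X)^{\otimes\dim Y}.
\end{equation}
Choose a trivialization of $\det(p_\sharp\cO_X)^{\otimes\dim Y}$ and one of the following:
\begin{enumerate}
\item A refinement of the structure on $Y$ to one of weight $\delta+2$.
\item A trivialization of $e(X)$.
\item An integer $m$, a homotopy $e(X)\sim me'$ for some natural map $e'$, and a trivialization of $mc(Y)$.
\end{enumerate}
Then $\Map(X,Y)$ carries a canonical volume form.
\end{thm}
\begin{proof}
Let $\xi\in\Omega^\infty\Fil^{\delta+1}\K(Y)$ be the given lift. Consider an affine point of $\Map(X,Y)$, that is, a map $g\colon S\times X\to Y$. The point $[g^*\bL_Y]-\dim Y$ of $\K^\pf(S\times X)$ maps to the point of $\K(S\times X)$ underlying $g^*\xi$. So the $\delta$-simple structure gives a homotopy
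\[[\pi_\sharp g^*\bL_Y]\sim e(g^*\xi)+\dim Y\cdot[p_\sharp\cO_X]\]
in $\Omega^\infty\K(S)$, natural in $(S,g)$, where $e(g^*\xi)$ lies in $\Fil^1\K(S)$.

Project to $\K/\Fil^2\K$ and use Proposition \ref{prop:det}. By \eqref{eq:cotangent} the left side becomes the pullback of $\detgr\bL_{\Map(X,Y)}$ to $S$. The term $e(g^*\xi)$ becomes the line $\langle g^*c(Y),e(X)\rangle$ in degree zero. This proves \eqref{eq:formula} and the dimension formula.

The data in (1) and (2) are the cases $m=1$ and $m=0$ of (3). In case (3) the first factor of \eqref{eq:formula} is isomorphic to $\langle\ev^*mc(Y),e'\rangle$, which is trivialized.
\end{proof}

\begin{remark}
Take $\delta=0$ and use Proposition \ref{prop:simple}. There is then no condition on $Y$ in \eqref{eq:formula}. The three alternatives for the first datum in \cite[Theorem 2.8]{NS} each trivialize $\det(p_\sharp\cO_X)^{\otimes\dim Y}$. The three alternatives for the second datum are the cases $m=1,0,2$.
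\end{remark}

\section{Coherent setting}

We now construct $\delta$-simple structures on schemes. The ring $k$ is arbitrary until Section \ref{sect:singular}.

\subsection{Gysin maps}

Let $i\colon X\to P$ be a quasi-smooth closed immersion with normal bundle $N$ of rank $c$. Let $W$ be the blowup of $P\times\bP^1$ along $X\times\{0\}$, and let $B\subset W$ be the blowup of $P\times\{0\}$ along $X$. We use the following facts from \cite[Section 4.1]{KR}, all of which are compatible with base change in $P$.
\begin{itemize}
\item The exceptional divisors of $W$ and $B$ are $\overline N$ and $\bP(N)$.
\item The map $i\times\mathrm{id}$ lifts to a quasi-smooth closed immersion $j\colon X\times\bP^1\to W$ which is disjoint from $B$.
\item The base changes of $j$ to $\overline N$ and to $P\times\{1\}$ are $z$ and $i$.
\end{itemize}

Apply Proposition \ref{prop:pbf} to the two blowup squares and take the fiber of the map between them. The two copies of $\bK_X$ cancel, and we get a fiber sequence in $\Mod(P)$
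\[\bK_{P\times\bP^1,P\times\{0\}}\longrightarrow\bK_{W,B}\xrightarrow{\rho_0}i_+\Th(N).\]
Let $\rho_1\colon\bK_{W,B}\to\bK$ be the restriction to $P\times\{1\}$.

The first term of the sequence is free on the class $x$ in filtration $1$. So the restriction of $\rho_1$ to it is multiplication by an element which comes from $\pi_0\Fil^1\K(\Z)$. This group is the kernel of the rank on $\K_0(\Z)$, which is zero. Fix a nullhomotopy over $\Z$ once and for all. It gives a factorization
\[\rho_1\sim\gamma\rho_0,\qquad\gamma\colon i_+\Th(N)\longrightarrow\bK.\]
We define the \defterm{Gysin map}
\[i_!=\gamma\circ i_+t_N\colon\bK_X\langle c\rangle\longrightarrow\bK.\]

\begin{prop}\label{prop:gysin}
The map $i_!$ is a lift of the pushforward $i_*$ in $K$-theory, compatibly with base change in $P$.
\end{prop}
\begin{proof}
Let $\pr\colon X\times\bP^1\to X$ be the projection. As $j$ is disjoint from $B$, we have a $\K$-linear map $s=j_*\pr^*\colon|\bK_X|\to|\bK_{W,B}|$. Base change for perfect complexes gives $|\rho_0|s\sim z_*$ and $|\rho_1|s\sim i_*$. Hence
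\begin{equation}\label{eq:gysin}
|i_!|\sim|\gamma|z_*\sim|\gamma||\rho_0|s\sim|\rho_1|s\sim i_*.
\end{equation}
Every step commutes with base change.
\end{proof}

The Gysin map is characterized by the fact that it extends over the deformation.

\begin{lm}\label{lm:unique}
Let $\psi\colon\bK_{X\times\bP^1}\langle c\rangle\to\bK$ be any lift of $j_*$ in $\Mod(W)$. Its restriction $\psi_1$ to $P\times\{1\}$ is equivalent to $i_!$ as a lift of $i_*$.
\end{lm}
\begin{proof}
For a $P$-scheme $T$, evaluate $\psi$ on $W_T$ and on $B_T$. Its source vanishes on $B_T$. So after precomposing with $\pr^*$ we obtain a lift $\sigma\colon\bK_X\langle c\rangle\to\bK_{W,B}$ of $s$, with $\rho_1\sigma\sim\psi_1$.

For an $X$-scheme $T'$, evaluate $\psi$ on $\overline N_{T'}$ and on $\bP(N)_{T'}$. This defines a lift $t'\colon\bK\langle c\rangle\to\Th(N)$ of $z_*$ in $\Mod(X)$, with $\rho_0\sigma\sim i_+t'$. By Lemma \ref{lm:thom} the lifts $t'$ and $t_N$ are equivalent. Therefore
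\[i_!=\gamma\circ i_+t_N\sim\gamma\rho_0\sigma\sim\rho_1\sigma\sim\psi_1.\]
On underlying modules this chain is \eqref{eq:gysin}, so it is an equivalence of lifts.
\end{proof}

\subsection{Projective schemes}

\begin{thm}\label{thm:pushforward}
Let $X$ be a quasi-smooth projective $k$-scheme of virtual dimension $\delta$. The pushforward $p_*$ in $K$-theory has a canonical lift $p_!\colon\bK_X\to\bK\langle\delta\rangle$.
\end{thm}
\begin{proof}
Suppose $q$ is the projection from a product of projective spaces, of total dimension $n$, over any base. By Proposition \ref{prop:pbf} and Lemma \ref{lm:rigid}, $q_*$ has a unique lift $q_!$ with values in $\bK\langle n\rangle$. By uniqueness these lifts commute with composition and base change.

Choose a closed immersion $a\colon X\to P=\bP^n$. It is quasi-smooth of codimension $c=n-\delta$. With $q\colon P\to\pt$, we define $p_!$ as the composite
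\[\bK_X\xrightarrow{a_!}\bK_P\langle-c\rangle\xrightarrow{q_!}\bK\langle n-c\rangle=\bK\langle\delta\rangle.\]

Let $b\colon X\to P'=\bP^{n'}$ be another closed immersion, and let $j\colon X\times\bP^1\to W$ be the deformation of $a$. Factor $j$ as
\[X\times\bP^1\xrightarrow{(j,\,b\circ\pr)}W\times P'\longrightarrow W.\]
The first map is a quasi-smooth closed immersion of codimension $c+n'$. Composing its Gysin map with the lift for the projection, we get a lift $\psi$ of $j_*$ as in Lemma \ref{lm:unique}. By compatibility with base change, $\psi_1\sim r_!(a,b)_!$, where $r\colon P\times P'\to P$. So the lemma gives $a_!\sim r_!(a,b)_!$, and
\[q_!a_!\sim(qr)_!(a,b)_!\]
as lifts. The right side is symmetric in $a$ and $b$. Hence $p_!$ does not depend on the embedding.
\end{proof}

\begin{thm}\label{thm:projective}
A quasi-smooth projective $k$-scheme $X$ of virtual dimension $\delta$ has a canonical $\delta$-simple structure.
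\end{thm}
\begin{proof}
The sheaf $\cO_X$ is compact, and the dualizing complex $\omega_X$ is invertible. By Grothendieck duality \cite[Section 6.4]{SAG}, the left adjoint of $\pi^*$ exists and is $\pi_\sharp=\pi_*(-\otimes\omega_X)$. Since $[\omega_X]$ lies in $\Fil^0\K(X)=\K(X)$, we may take $e=p_!(-\cdot[\omega_X])$.
\end{proof}

\begin{example}
Let $C$ be a projective curve over a field which is a local complete intersection. Let $Y$ be a smooth quasi-projective variety with $c_1(Y)=c_2(Y)=0$ in the Chow ring. Then the whole derived scheme $\Map(C,Y)$ has a volume form.
\end{example}

\subsection{Arbitrary singularities}\label{sect:singular}

\begin{prop}\label{prop:proper}
Let $k$ be a field and $X$ a proper $k$-scheme with coherent structure sheaf. Then $X$ satisfies Assumption \ref{as:finite}. If $k$ has characteristic zero, $X$ admits a $d$-simple structure, where $d$ is the dimension of its classical truncation.
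\end{prop}
\begin{proof}
The category $\QCoh(X)$ is compactly generated by perfect complexes, and these have finite-dimensional cohomology. It follows that $p^*$ preserves limits, so it has a left adjoint. By Grothendieck duality $\pi_\sharp=\pi_*(-\otimes\omega_X)$, where $\omega_X$ is a coherent complex.

Every coherent complex $F$ on $X$ defines an exact functor $\pi_*(-\otimes F)\colon\Perf(S\times X)\to\Perf(S)$, natural in $S$ and exact in $F$. So a relation in $\mathrm{G}_0(X)$ can be realized by a natural homotopy between the induced maps on $K$-theory.

Now suppose $k$ has characteristic zero. By d\'evissage, $\mathrm{G}_0(X)$ is generated by the structure sheaves of integral closed subschemes. By Chow's lemma, resolution of singularities and induction on the dimension of the support, we can write
\[[\omega_X]=\sum_\alpha n_\alpha[g_{\alpha*}\cO_{Z_\alpha}],\]
where $g_\alpha\colon Z_\alpha\to X$ and each $Z_\alpha$ is smooth, connected and projective of dimension at most $d$. By the projection formula, $g_{\alpha*}\cO_{Z_\alpha}$ defines the functor $V\mapsto\pi_*g_\alpha^*V$. Theorem \ref{thm:pushforward} lifts this functor to a map $\bK_X\to\bK\langle\dim Z_\alpha\rangle\to\bK\langle d\rangle$. Let $e$ be the sum of these maps with the coefficients $n_\alpha$.
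\end{proof}

\section{Dolbeault and de Rham setting}

Next we turn to the algebraic sources considered in \cite{NS} and their generalizations. In this section $k$ is a field of characteristic zero.

\subsection{Lie algebroids}

Let $M$ be a smooth projective variety of dimension $d$ and $A$ a Lie algebroid on $M$, locally free of rank $r$. Let $X=[M/A]$ be the quotient of $M$ by the formal groupoid of $A$, with projection $f\colon M\to X$. Then $\QCoh(X)$ is the $\infty$-category of modules in $\QCoh(M)$ over the enveloping algebra $\U(A)$, and $f^*$ is the forgetful functor \cite[Chapters 8 and 9]{GR}.

The tangent algebroid gives $M_\dR$. The bundle $\T_M$ with zero anchor and bracket gives $M_\Dol$. Other examples are logarithmic tangent bundles, smooth foliations and the cotangent algebroids of Poisson varieties.

\begin{thm}\label{thm:algebroid}
The prestack $X=[M/A]$ has a canonical $(d-r)$-simple structure.
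\end{thm}
\begin{proof}
The module $\cO_X$ has a finite resolution by the induced modules $\U(A)\otimes\wedge^iA$, where $0\leq i\leq r$ \cite{Rinehart}. So it is compact. The functor $f^*$ is conservative and preserves limits, and $f^*p^*$ has a left adjoint because $M$ is smooth and projective. Hence $p^*$ preserves limits, and Assumption \ref{as:finite} holds.

Let $\pi^M\colon S\times M\to S$ be the projection and let $V\in\Perf(S\times X)$. The resolution gives a finite filtration of $\pi_*V^\vee$ with graded pieces $\pi^M_*(f^*V^\vee\otimes\wedge^iA^\vee)[-i]$. Dually, $\pi_\sharp V$ has a finite filtration with graded pieces $\pi^M_\sharp(f^*V\otimes\wedge^iA)[i]$, naturally in $V$ and $S$. Additivity gives a natural homotopy
\[\pi_\sharp(-)\sim\pi^M_\sharp(f^*(-)\cdot\lambda_{-1}(A)).\]
Let $e_M$ be the $d$-simple structure on $M$ from Theorem \ref{thm:projective}. With the class \eqref{eq:euler}, the right side is refined by the composite
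\[\bK_X\xrightarrow{f^*}\bK_M\xrightarrow{\widetilde\lambda(A)}\bK_M\langle-r\rangle\xrightarrow{e_M}\bK\langle d-r\rangle.\qedhere\]
\end{proof}

Combining this with Theorem \ref{thm:volume} we obtain the following.

\begin{cor}
Let $X=[M/A]$ and trivialize $\det(p_\sharp\cO_X)^{\otimes\dim Y}$. If $r=d$, as for $M_\dR$ and $M_\Dol$, a volume form on $Y$ determines a canonical volume form on $\Map(X,Y)$. If $r>d$, the same holds with no structure on $Y$.
\end{cor}

\begin{example}\label{ex:conic}
Let $M$ be a smooth conic without rational points and $X=M_\dR$. Then $X(k)$ is empty, so a simple structure would force $\chi(X)=0$. But $\chi(X)=2$. Thus $X$ has a $0$-simple structure and no simple structure.
\end{example}

\subsection{Singular schemes}

\begin{prop}\label{prop:singulardR}
For every proper $k$-scheme $M$, the stack $M_\dR$ admits a $0$-simple structure.
\end{prop}
\begin{proof}
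Identify $\QCoh(M_\dR)$ with $D$-modules on $M$ \cite{GRcrys}. The structure sheaf corresponds to the dualizing module, which is compact. For a proper map $g$, the pullback $g^*$ on de Rham stacks corresponds to $g^!$. It has a left adjoint $g_\sharp$, the de Rham pushforward, which satisfies base change and the projection formula. In particular, Assumption \ref{as:finite} holds.

We may assume $M$ is classical and reduced, and we argue by induction on $\dim M$, starting from the empty scheme. Choose $g\colon\widetilde M\to M$ with $\widetilde M$ smooth and projective, such that $g$ is an isomorphism outside a closed subset $i\colon C\to M$, and both $C$ and $E=g^{-1}(C)$ are nowhere dense. Write $h\colon E\to M$. There is a cofiber sequence in $\QCoh(M_\dR)$
\[h_\sharp\cO\longrightarrow g_\sharp\cO\oplus i_\sharp\cO\longrightarrow\cO,\]
as one checks by restricting to $C$ and to its complement.

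Tensor this sequence with $V\in\Perf(S\times M_\dR)$ and apply $\pi_\sharp$. The projection formula and additivity give a natural homotopy
\[\pi_\sharp\sim\pi_\sharp g^*+\pi_\sharp i^*-\pi_\sharp h^*.\]
The stack $\widetilde M_\dR$ has a $0$-simple structure by Theorem \ref{thm:algebroid}, applied to each component. The stacks $C_\dR$ and $E_\dR$ have one by induction. The corresponding signed sum is a $0$-simple structure on $M_\dR$.
\end{proof}

\section{Sharpness}

Finally, we show that the weight $\delta+2$ in Theorem \ref{thm:volume} is optimal. In this section $k$ is a field.

\begin{thm}\label{thm:sharp}
Let $X$ satisfy Assumption \ref{as:finite}. Let $\phi\colon X\to\bP^N$ be a morphism and $L=\phi^*\cO(1)$. Suppose $n\mapsto\chi(p_\sharp L^n)$ is a nonzero polynomial of degree $\delta$. Then there is a smooth quasi-projective variety $Y$ with a structure of weight $\delta+1$ such that no positive power of $\det\bL_{\Map(X,Y)}$ is trivial. In particular, $X$ has no $(\delta-1)$-simple structure.
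\end{thm}
\begin{proof}
Put $P=\bP^N\times\bP^1$ and
\[\xi=([\cO(1,0)]-1)^\delta\,([\cO(0,1)]-1).\]
This is a product of $\delta+1$ classes of rank zero, so it lifts to $\Fil^{\delta+1}\K(P)$.

The group $\K_0(P)$ is generated by the globally generated bundles $\cO(a,b)$ with $a,b\geq0$. If $H$ is the kernel of a surjection $\cO^{\oplus m}\to\cO(a,b)$, then $-[\cO(a,b)]=[H]-m$. Hence every class in $\K_0(P)$ differs from the class of a vector bundle by an integer. So there is a vector bundle $U$ on $P$ with
\[[U^\vee]+[\Omega^1_P]-\rk U-\dim P=\xi.\]
Let $Y$ be the total space of $U$. Then $[\bL_Y]-\dim Y$ is the pullback of $\xi$, so $Y$ has a structure of weight $\delta+1$.

The map $\phi$ and the zero section give a morphism $\bP^1\times X\to P\to Y$, and hence a morphism $\bP^1\to\Map(X,Y)$. By \eqref{eq:cotangent}, the pullback of $\bL_{\Map(X,Y)}$ along it has the class
\[\chi(X)\dim Y+\chi\big(p_\sharp([L]-1)^\delta\big)\cdot([\cO(1)]-1)\in\K_0(\bP^1).\]
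So its determinant has degree $\chi(p_\sharp([L]-1)^\delta)$. This is the $\delta$-th finite difference of a polynomial of degree $\delta$, and it is nonzero. The last claim follows from Theorem \ref{thm:volume}.
\end{proof}

\begin{cor}\label{cor:sharp}
Let $X$ be a classical projective scheme of dimension $d\geq0$.
\begin{enumerate}
\item If $d\geq1$, then $X$ has no simple structure.
\item Suppose $k$ has characteristic zero, or $X$ is a local complete intersection of pure dimension. Then $\Map(X,Y)$ has a volume form for every $Y$ with a structure of weight $n$ if, and only if, $n\geq d+2$.
\end{enumerate}
\end{cor}
\begin{proof}
For a very ample $L$, the polynomial $\chi(p_\sharp L^m)=\chi(X,L^{-m})$ has degree $d$. So Theorem \ref{thm:sharp} applies with $\delta=d$. Together with Proposition \ref{prop:simple} it gives (1), and it gives the necessity in (2). Sufficiency follows from Theorem \ref{thm:volume}, using Proposition \ref{prop:proper} or Theorem \ref{thm:projective}.
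\end{proof}

\begin{example}
The bound in Theorem \ref{thm:algebroid} is attained for all $0\leq r\leq d$. Take $M=\bP^d$ and $A=\cO(1)^{\oplus r}$ with zero anchor and bracket, so that $X=[M/A]$ maps to $\bP^d$. Then $\chi(p_\sharp L^n)=\chi(\bP^{d-r},\cO(-n))$ has degree $d-r$.
\end{example}

\begin{remark}
Assumption \ref{as:finite} alone does not imply the existence of a $\delta$-simple structure for any $\delta$. Let $2$ be invertible in $k$ and take $X=\B\mu_2$, so that $p_\sharp$ is the functor of invariants. Let $L$ be the standard character of $\Gm$ and let $n\geq2$. Choose representations with $[U_0]-[U_1]=([L]-1)^n$ and put
\[Y=[\Spec\Sym(U_0\oplus U_1[1])/\Gm].\]
Then $[\bL_Y]-\dim Y=([L]-1)^n$, so $Y$ has a structure of weight $n$. Consider the point $\B\mu_2\to\B\Gm\to Y$ of $\Map(X,Y)$ given by the origin. Its automorphism group $\Gm$ acts on the determinant line with the weight
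\[(-1)^n\sum_{j\text{ even}}j\binom nj=(-1)^n\,n\,2^{n-2}\neq0.\]
Hence $\Map(\B\mu_2,Y)$ has no volume form.
\end{remark}

\begin{thebibliography}{EHKSY20}
\bibitem[AS24]{AS} T. Annala and T. Shin, \emph{Motivic Steenrod problem away from the characteristic}, arXiv:2407.07194.
\bibitem[BFM75]{BFM} P. Baum, W. Fulton and R. MacPherson, \emph{Riemann--Roch for singular varieties}, Publ. Math. IH\'ES 45 (1975).
\bibitem[BL22]{BL} B. Bhatt and J. Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.
\bibitem[Bou24]{B1} T. Bouis, \emph{Motivic cohomology of mixed characteristic schemes}, arXiv:2412.06635.
\bibitem[Bou25]{B2} T. Bouis, \emph{Weibel vanishing and the projective bundle formula for mixed characteristic motivic cohomology}, arXiv:2507.16501.
\bibitem[Cos11]{Costello} K. Costello, \emph{A geometric construction of the Witten genus, II}, arXiv:1112.0816.
\bibitem[Del87]{Deligne} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987).
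\bibitem[Duc05]{Ducrot} F. Ducrot, \emph{Cube structures and intersection bundles}, J. Pure Appl. Algebra 195 (2005).
\bibitem[DWW03]{DWW} W. Dwyer, M. Weiss and B. Williams, \emph{A parametrized index theorem for the algebraic $K$-theory Euler class}, Acta Math. 190 (2003).
\bibitem[EF23]{EF} D. Eriksson and G. Freixas i Montplet, \emph{Deligne--Riemann--Roch and intersection bundles}, arXiv preprint, 2023.
\bibitem[EHKSY20]{EHKSY} E. Elmanto, M. Hoyois, A. Khan, V. Sosnilo and M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).
\bibitem[Elk89]{Elkik} R. Elkik, \emph{Fibr\'es d'intersections et int\'egrales de classes de Chern}, Ann. Sci. \'Ec. Norm. Sup\'er. 22 (1989).
\bibitem[EM23]{EM} E. Elmanto and M. Morrow, \emph{Motivic cohomology of equicharacteristic schemes}, arXiv:2309.08463.
\bibitem[Ful98]{Fulton} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.
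\bibitem[GR14]{GRcrys} D. Gaitsgory and N. Rozenblyum, \emph{Crystals and D-modules}, Pure Appl. Math. Q. 10 (2014).
\bibitem[GR17]{GR} D. Gaitsgory and N. Rozenblyum, \emph{A study in derived algebraic geometry, Volume II}, Amer. Math. Soc., 2017.
\bibitem[Gro18]{Groechenig} M. Groechenig, \emph{Higher de Rham epsilon factors}, arXiv preprint, 2018.
\bibitem[Kha20a]{Khan1} A. Khan, \emph{Algebraic $K$-theory of quasi-smooth blow-ups and cdh descent}, Ann. H. Lebesgue 3 (2020).
\bibitem[Kha20b]{Khan2} A. Khan, \emph{$K$-theory and $G$-theory of derived algebraic stacks}, arXiv:2012.07130.
\bibitem[KR18]{KR} A. Khan and D. Rydh, \emph{Virtual Cartier divisors and blow-ups}, arXiv:1802.05702.
\bibitem[Lev08]{Levine} M. Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008).
\bibitem[Lur18]{SAG} J. Lurie, \emph{Spectral algebraic geometry}, 2018.
\bibitem[NS23]{NS} F. Naef and P. Safronov, \emph{Torsion volume forms}, arXiv preprint, 2023.
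\bibitem[Pat12]{Patel} D. Patel, \emph{De Rham $\epsilon$-factors}, Invent. Math. 190 (2012).
\bibitem[Rin63]{Rinehart} G. Rinehart, \emph{Differential forms on general commutative algebras}, Trans. Amer. Math. Soc. 108 (1963).
\bibitem[Tan26]{Tang} L. Tang, \emph{The $\mathbf{P}^1$-motivic Gysin map}, arXiv:2604.24888.
\end{thebibliography}

\end{document}
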